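# Universality of slowed $t$-TASEP for products of $p$-adic random matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the singular numbers of a product of arbitrarily many independent $n\times n$ random matrices over $\mathbb Z_p$. For factors whose entries are independent and not too concentrated modulo $p$, we prove

1. Multi-time convergence to slowed $t$-TASEP, equivalently to the reflecting Poisson sea, everywhere in the bulk and at the lower edge. This holds down to the sharp sparsity threshold, and also for symmetric and alternating factors.
2. A total variation comparison with products of Haar matrices, for all singular numbers and all times at once, after truncation at a level exponentially large in $n$.
3. The formula $(1+O(e^{-cn}))/(p^i-1)$ for the $i$th Lyapunov exponent, for every $1\le i\le n$, under a mild regularity assumption.

Earlier results for independent entries applied to fewer than $p^{n/2}$ factors, and so reached at most half of the singular numbers. The proofs rest on a contraction estimate, which shows that the image of a product stays in general position for arbitrarily long times.

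## 1. Introduction

### 1.1. The matrix product process and main results.

Fix a prime $p$ and set $t=1/p$. Any $P\in\mathrm{Mat}_n(\mathbb Z_p)$ has the form $U\,\mathrm{diag}(p^{\lambda_1},\dots,p^{\lambda_n})V$ with $U,V\in \mathrm{GL}_n(\mathbb Z_p)$ and $\infty\ge\lambda_1\ge\dots\ge\lambda_n\ge0$. The $\lambda_i$ are the *singular numbers* of $P$, and they determine its cokernel. Given independent random matrices $A_1,A_2,\dots$, let $\lambda(\tau)$ denote the singular numbers of $P_\tau=A_\tau\cdots A_1$, where $P_0=I$, and put
$$\lambda_k'(\tau)=\#\{i:\lambda_i(\tau)\ge k\}.$$
Thus $\lambda'_1(\tau)$ is the corank of $P_\tau$ modulo $p$. For *Haar matrices*, whose entries are independent and Haar distributed on $\mathbb Z_p$, the $r$th singular number first moves at a time of order $p^r$. Seeing all of the singular numbers therefore requires about $p^n$ factors.

The limit is described by *slowed $t$-TASEP*, introduced by Van Peski in [V2]. Its particles sit at integers $x_1>x_2>\cdots$, and the $k$th steps right at rate $t^{x_k+k}(1-t^{x_{k-1}-x_k-1})$. We use the coordinates $y_k=x_k+k$ and divide all rates by $p-1$, so that $y_k$ jumps at rate
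$$q_k(y)=\frac{t^{y_k}-t^{y_{k-1}}}{p-1}.\tag{1.1}$$
We fix $y_0=b\in\mathbb Z_{\ge0}\cup\{\infty\}$. The system of [V2] is the case $b=\infty$, and a finite $b$ acts as a wall. The dynamics can be started with every coordinate at $-\infty$ (Lemma 2.3). We call the resulting process $S^b(T)$, $T>0$, and set
$$R^b_i(T)=\#\{k\ge1:S^b_k(T)\ge i\},\qquad i\le b .$$

Let $r_n\le n$ be integers with
$$r_n\to\infty,\qquad n-r_n\to b\in\mathbb Z_{\ge0}\cup\{\infty\}.\tag{1.2}$$
The case $b=\infty$ is the bulk, and $b<\infty$ is the lower edge. Given speeds $\kappa=\kappa_n>0$, we are interested in the convergence
$$\Big(\lambda'_k(\lfloor p^{r_n}T/\kappa\rfloor)-r_n\Big)_{k\ge1}\to S^b(T),\qquad \Big(\lambda_{r_n+i}(\lfloor p^{r_n}T/\kappa\rfloor)\Big)_{i\le b}\to R^b(T)\tag{1.3}$$
as $n\to\infty$, in joint distribution over finitely many indices and times $T>0$. The second limit follows from the first, since $\lambda_j\ge k$ if and only if $\lambda'_k\ge j$.

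A random $\xi\in\mathbb Z_p$ is *$\alpha$-balanced* if $\Pr(\xi\equiv a \bmod p)\le1-\alpha$ for all $a$. We consider three classes of *$\alpha$-balanced matrices*:

- *non-symmetric*, with all entries independent and $\alpha$-balanced;
- *symmetric*, with the entries on and above the diagonal independent and $\alpha$-balanced;
- *alternating*, with the entries above the diagonal independent and $\alpha$-balanced.

Neither the entries nor the factors need be identically distributed.

**Theorem 1.1.** *Fix $\epsilon>0$ and one of the three classes. Put $\kappa=p$ for the alternating class and $\kappa=1$ otherwise. For each $n$, let $A_1,A_2,\dots$ be independent $\alpha_n$-balanced $n\times n$ matrices of that class, with $\alpha_n\ge(1+\epsilon)\frac{\log n}{n}$. Then (1.3) holds for every sequence $r_n$ satisfying (1.2).*

For Haar matrices in the bulk this is due to Van Peski, at one time in [V3] and at several in [V4, Theorem 1.2]. Comparing with the latter identifies $R^\infty$ as the *reflecting Poisson sea* with zero initial condition, the $p$-adic counterpart of the extended sine process.

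The threshold for $\alpha_n$ is sharp. If the entries are Bernoulli with mean $(1-\epsilon)\frac{\log n}{n}$, then $A_1$ has about $n^\epsilon$ zero rows, so (1.3) fails whenever $r_n=o(n^\epsilon)$. Note also that the three classes have different limits for a single matrix [W1, W2, NW]. In a long product, the only remaining trace of the symmetry is the speed $\kappa$.

For non-symmetric factors we can compare entire trajectories. Write $\lambda^{\mathrm{Haar}}(\tau)$ for the process with Haar factors.

**Theorem 1.2.** *There are $c,C>0$, depending only on $p$, with the following property. Let $n\ge2$ and $\alpha\ge C\frac{\log n}{n}$, and let $A_1,A_2,\dots$ be independent non-symmetric $\alpha$-balanced $n\times n$ matrices. Then for every $d\ge1$,*
$$d_{TV}\Big(\big(\min(\lambda_i(\tau),d)\big)_{i\le n,\ \tau\ge0},\ \big(\min(\lambda^{\mathrm{Haar}}_i(\tau),d)\big)_{i\le n,\ \tau\ge0}\Big)\le d\,e^{-c\alpha n}.$$

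The number of factors does not appear in this bound. The range of $d$ is optimal up to the value of $c$. Indeed, for Bernoulli entries of mean $\alpha\le1/2$, some factor has a zero row before time $e^{3\alpha n}$ with high probability, and then $\lambda_1=\infty$. On the other hand $\mathbb E\lambda_1^{\mathrm{Haar}}(\tau)\le2\tau$ by (7.2) below. The two laws are therefore asymptotically singular when $d\ge e^{4\alpha n}$.

For entries without atoms one may also let $\tau\to\infty$ with $n$ fixed.

**Theorem 1.3.** *Fix $\alpha,\epsilon,M>0$. Let $A_1,A_2,\dots$ be iid non-symmetric $\alpha$-balanced $n\times n$ matrices, each entry $\xi$ of which satisfies*
$$\Pr(\xi\equiv a \bmod p^k)\le Mk^{-1-\epsilon}\qquad\text{for all }a\in\mathbb Z_p,\ k\ge1.\tag{1.4}$$
*Then the Lyapunov exponents $\gamma_i=\lim_{\tau\to\infty}\lambda_i(\tau)/\tau$ exist almost surely and are finite constants. There are $c,n_0>0$, depending only on $p,\alpha,\epsilon,M$, such that for $n\ge n_0$,*
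$$\big|(p^i-1)\gamma_i-1\big|\le e^{-cn}\qquad\text{for all }1\le i\le n.$$

The error is relative, so the theorem resolves even the last exponent, which is of order $p^{-n}$. Some hypothesis like (1.4) is needed, since for iid entries with an atom the factors are singular with positive probability. For Haar matrices and corners of uniform invertible matrices, the exponents were computed in [V1].

Our argument also applies to invariant ensembles. In [V4, Theorems 1.4 and 1.5] their local dynamics are shown to be universal for certain initial conditions, which do not include $P_0=I$. It is conjectured there, for the bulk, that this restriction is unnecessary. We settle the case $P_0=I$.

**Theorem 1.4.** *For each $n$, let $A_1,A_2,\dots$ be iid in $\mathrm{Mat}_n(\mathbb Z_p)$, with law invariant under left multiplication by $\mathrm{GL}_n(\mathbb Z_p)$. Let $X_n$ be the corank of $A_1$ modulo $p$. Suppose that $\Pr(X_n>0)>0$ and $\sup_n\mathbb E[p^{(1+\epsilon)X_n}\mid X_n>0]<\infty$ for some $\epsilon>0$. Then (1.3) holds with $\kappa=\mathbb E[p^{X_n}-1]$, for every sequence $r_n$ satisfying (1.2).*

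### 1.2. Images of products.

The origin of the rates (1.1) is already visible modulo $p$. If the image $W\subset\mathbb F_p^n$ of $P_\tau$ has codimension $\ell$, it contains $(p^{n-\ell}-1)/(p-1)$ lines. A Haar factor kills each line with probability $p^{-n}$, so the corank increases with probability close to $(t^\ell-t^n)/(p-1)$.

For other entry laws this reasoning fails on some subspaces. A Bernoulli$(1/2)$ matrix kills a coordinate vector with probability $2^{-n}$, which may be far larger than $t^\ell$. We therefore attach to $W$ a *defect* $\Psi(W)$, which adds up such excess probabilities. Our main tool, Lemma 4.2(iii), has the form
$$\mathbb E\,\Psi(AW)\le 2\eta\,\big(Kt^{\ell}+\Psi(W)\big),$$
where $K$ is a constant and $\eta$ is the defect of the whole space, which is small. Along the product, the defect is thus of order $\eta t^\ell$ on average. It is small compared to the jump rate, however small that rate has become. The total error then grows with the number of jumps, and not with the number of factors.

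### 1.3. Discussion: earlier universality results.

Wood [W2] proved universality for the cokernel of one matrix with independent entries, and Nguyen and Van Peski [NV1] treated a fixed number of factors. In [NV2] they obtained the single-time bulk limit for $\tau=O(e^{(\log n)^{1-\epsilon}})$ factors, using a rescaled moment method.

The closest result is that of Lvov [L2]. For a fixed iid entry law $\xi$ and a fixed modulus $p^d$, he bounds the total variation distance to the Haar process up to time $\tau$ by
$$\tau\, e^{o(n)}\,\|\xi\bmod p\|_2^{\,n},$$
where $\|\cdot\|_2$ is the $\ell^2$ norm of the distribution. This norm is at least $p^{-1/2}$, so the bound reaches only indices $r<n/2$. For Bernoulli entries it reaches only $r<\frac n2\log_p2$. These works on products concern dense non-symmetric factors.

Our two single-matrix estimates adapt known methods. Proposition 5.1 is a quantitative form of the Fourier argument with which Lee [Le] and Jung, Lee and Yu [JLY] found the sharp sparsity threshold for one matrix. A sum of excess probabilities similar to our $\eta$ appears in Lvov's paper [L1]. Proposition 6.1 combines row replacement, as in [L1], with a $p$-adic version of the least common denominator method of [RV, LTV]. We prove both in full.

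### 1.4. Outline.

Section 2 translates singular numbers into subgroups and constructs $S^b$. Section 3 gives a criterion for (1.3) and proves Theorem 1.4. Section 4 contains the contraction estimate. Theorems 1.1, 1.2 and 1.3 are proved in Sections 5, 6 and 7 respectively.

## 2. Singular number and particle system preliminaries

This section collects the linear algebra and the couplings used later.

### 2.1. Singular numbers and subgroups.

Matrices in $\mathrm{Mat}_n(\mathbb Z_p)$ act on $D=(\mathbb Q_p/\mathbb Z_p)^n$, and all kernels are taken in $D$. For a subgroup $W\subset D$, let $W[p^k]$ be its $p^k$-torsion and put $\operatorname{codim}W=n-\dim_{\mathbb F_p}W[p]$. A *line* is a subgroup of order $p$, and $L$ always denotes a line. The letter $G$ ranges over the three groups $\mathbb Z/p$, $\mathbb Z/p^2$, $(\mathbb Z/p)^2$, and $\mathrm{Inj}$ denotes injective homomorphisms. Since $|W[p^2]|\le|W[p]|^2$,
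$$|\mathrm{Hom}(G,W)|\le|G|^{n-\operatorname{codim}W}.\tag{2.1}$$

For a matrix $P$ let $W_k(P)=P\cdot D[p^k]$, so that $0=W_0\subset W_1\subset\cdots$. Note that $\lambda'_0=n$.

**Lemma 2.1.** *We have $\operatorname{codim}W_k(P)=\lambda'_k(P)$. If $N=\ker A$, then*
$$\lambda'_k(AP)-\lambda'_k(P)=\log_p\big[N\cap W_k(P):N\cap W_{k-1}(P)\big].$$

*Proof.* Smith normal form gives $W_k(P)\cong\bigoplus_i\mathbb Z/p^{\max(k-\lambda_i,0)}$. This proves the first claim and shows that $\log_p|W_k(P)|=kn-\lambda'_1-\dots-\lambda'_k$. The second claim follows because $W_k(AP)=AW_k(P)\cong W_k(P)/(N\cap W_k(P))$. ∎

For a random matrix $A$ with kernel $N$, a deterministic subgroup $W$ and a speed $\kappa$, define
$$\Delta_A(W)=\sum_{L\subset W}\big|\Pr(L\subset N)-\kappa p^{-n}\big|+2\sum_{L\subset W}\Pr(L\subsetneq N\cap W).$$
Then
$$\sum_{L\subset W}\big|\Pr(N\cap W=L)-\kappa p^{-n}\big|+\Pr(|N\cap W|>p)\le\Delta_A(W).\tag{2.2}$$
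If $L\subsetneq N\cap W$, then $L$ lies in a subgroup of $N\cap W$ of order $p^2$. Mark one line in each $G$ of order $p^2$. Then $L$ is the image of the marked line under some injection $F:G\to N\cap W$. Hence
$$\sum_{L\subset W}\Pr(L\subsetneq N\cap W)\le\sum_{|G|=p^2}\ \sum_{F\in \mathrm{Inj}(G,W)}\Pr(AF=0).\tag{2.3}$$

For the matrix product and a given $d$, we write
$$\mathcal F_\tau=\sigma(A_1,\dots,A_\tau),\qquad W_k(\tau)=W_k(P_\tau),$$
$$y(\tau)=(\lambda'_1(\tau),\dots,\lambda'_d(\tau)),\qquad\Delta(\tau)=\Delta_{A_{\tau+1}}(W_d(\tau)).$$
By Lemma 2.1, each coordinate of $y(\tau)$ is nondecreasing in $\tau$.

### 2.2. Couplings and the process started from $-\infty$.

**Lemma 2.2.** *Let $y$ be an adapted process on a countable set and $Q$ a Markov kernel. Suppose that the law of $y(\tau+1)$ given $\mathcal F_\tau$ is within total variation distance $\delta(\tau)$ of $Q(y(\tau),\cdot)$, where $\delta$ is adapted. Then $y$ can be coupled to a $Q$-chain $z$ with $z(0)=y(0)$ so that, for every stopping time $\sigma\le\infty$,*
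$$\Pr\big(y(\tau)\ne z(\tau)\text{ for some }\tau\le\sigma\big)\le\mathbb E\sum_{\tau<\sigma}\delta(\tau).$$

*Proof.* While the processes agree, couple their next steps maximally using independent auxiliary randomness. Afterwards run $z$ independently. A union bound over the time of first disagreement gives the claim. ∎

We realize (1.1) with the Poisson clocks of [V2, V4]. Give each integer $i\le b$ an independent clock of rate $t^i$. When clock $i$ rings, the first coordinate with $y_k<i$, if there is one, increases by $1$. Coordinate $k$ then jumps at rate $\sum_{y_k<i\le y_{k-1}}t^i=q_k(y)$, and the first $d$ coordinates evolve autonomously.

This rule preserves the coordinatewise order. Indeed, suppose $y\le\tilde y$, $y_k=\tilde y_k$, and clock $i$ moves $y_k$. Then $\tilde y_k<i\le y_{k-1}\le\tilde y_{k-1}$, so it also moves $\tilde y_k$.

For $m\ge1$, let $S^{b,m}$ be the process started with all coordinates at $-m$. It uses only the clocks $i>-m$, whose total rate is finite. It decreases with $m$, and we define $S^b=\lim_{m\to\infty}S^{b,m}$.

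**Lemma 2.3.** *Almost surely $S^b_k(T)$ and $R^b_i(T)$ are finite for all $k$, $i$ and $T>0$. For fixed $d$ and $T>0$,*
$$\lim_{m\to\infty}\lim_{\delta\to0^+}\Pr\big(S^b_k(T-\delta)=S^{b,m}_k(T)\text{ for all }k\le d\big)=1.$$

*Proof.* If $S^{b,m}_d=\ell<0$, then at most $d$ rings of clock $\ell+1$ are needed to move it. Its expected time at $\ell$ is thus at most $dp^{\ell+1}$. By Markov's inequality, $\Pr(S^{b,m}_d(T)<-m')\le2dp^{-m'}/T$ for all $m,m'\ge1$. So $S^b_d(T)$ is finite, and the first $d$ coordinates of $S^{b,m}(T)$ equal those of $S^b(T)$ for large $m$.

Let $\delta<T/2$. If $S^b_d(T/2)\ge-m'$ and no clock $i>-m'$ rings in $(T-\delta,T]$, then the first $d$ coordinates of $S^b$ agree at times $T-\delta$ and $T$. This gives the displayed limit. Finally, $R^b_i(T)$ is at most the number of rings of the clocks with index at least $i$ up to time $T$. ∎

## 3. From matrix products to slowed $t$-TASEP

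Here we reduce (1.3) to three estimates, and check them for invariant ensembles. Monotonicity makes the particle system forget its early history, so no single-time formulas are needed.

**Proposition 3.1.** *For each $n$, let $A_1,A_2,\dots$ be independent, and let $\kappa=\kappa_n>0$ be bounded above. Suppose that for every $d$ there is a constant $C$, independent of $n$, such that*

(a) *$\mathbb E\,p^{\lambda'_1(\tau)}\le1+C\kappa\tau$ for all $\tau$;*

(b) *$\mathbb E\,\#\{\tau:\lambda'_d(\tau)=\ell\}\le Cp^\ell/\kappa$ for $0\le\ell<n$;*

(c) *$\mathbb E\sum_{\tau:\lambda'_d(\tau)=\ell_n}\Delta(\tau)\to0$ whenever $\ell_n<n$ and $\ell_n\to\infty$.*

*Then (1.3) holds for every sequence $r_n$ satisfying (1.2).*

*Proof.* Fix $d$ and times $0<T_1<\dots<T_j$, and keep only the first $d$ coordinates of all processes. Put $r=r_n$, $h=\kappa t^r\to0$ and $Y(T)=y(\lfloor T/h\rfloor)-r$. Fix $0<\delta<T_1$ and integers $0<m<m'$. By (a), (b) and Markov's inequality,
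$$\begin{aligned}\Pr(Y_1(\delta)>-m)&\le C\delta p^m+o(1),\\ \Pr(Y_1(T_j)>m')&\le CT_jp^{-m'}+o(1),\\ \Pr(Y_d(\delta)<-m')&\le Cp^{-m'}/\delta.\end{aligned}\tag{3.1}$$

By Lemma 2.1, a step of $y$ raises coordinate $k$ by one and fixes the others exactly when $\ker A_{\tau+1}\cap W_d(\tau)$ is a line contained in $W_k(\tau)$ but not in $W_{k-1}(\tau)$. There are $p^nq_k(y(\tau))$ such lines, where $y_0=n$.

Let $Q$ be the kernel which raises coordinate $k$ with probability $\kappa q_k(y)$, for each $k\le d$, and otherwise stays put. For large $n$ it is a Markov kernel on $\{y_d\ge r-m'\}$. On this set, (2.2) shows that the conditional law of $y(\tau+1)$ is within $\Delta(\tau)$ of $Q(y(\tau),\cdot)$.

On the event that all coordinates of $Y(\delta)$ lie in $[-m',-m]$, start a $Q$-chain from $y(\lfloor\delta/h\rfloor)$ and couple it to $y$ by Lemma 2.2. The probability that they separate no later than the first time $y_d$ exceeds $r+m'$ is at most
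$$\sum_{|\ell-r|\le m'}\mathbb E\sum_{\tau:\lambda'_d(\tau)=\ell}\Delta(\tau).$$
This tends to $0$ by (c), since $\Delta(\tau)=0$ when $\lambda'_d(\tau)=n$.

After shifting by $r$, the $Q$-chain has jump probabilities $hq_k$ and a wall at $n-r$. Its rates are bounded and it has finitely many possible initial states. As $n\to\infty$ it therefore converges to the continuous-time chain (1.1) with wall $b$, uniformly in the initial state. In the clock construction, the latter chain run for time $T_i-\delta$ lies between $S^b(T_i-\delta)$ and $S^{b,m}(T_i)$. So does $S^b(T_i)$. With (3.1), this gives
$$\begin{aligned}\limsup_{n\to\infty}d_{TV}\big((Y(T_i))_{i\le j},(S^b(T_i))_{i\le j}\big)\le{}& C\big(\delta p^m+T_jp^{-m'}+p^{-m'}/\delta\big)\\&+\sum_{i\le j}\Pr\big(S^b(T_i-\delta)\ne S^{b,m}(T_i)\big).\end{aligned}$$
Let $m'\to\infty$, then $\delta\to0$, then $m\to\infty$, and apply Lemma 2.3. ∎

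To check (b) we use the following observation. Suppose $\lambda'_d(\tau)=\ell<n$, and let $k\ge1$ be the least index with $\lambda'_k(\tau)=\ell$. Then $\operatorname{codim}W_{k-1}(\tau)>\ell=\operatorname{codim}W_k(\tau)$. Call the next step *successful* if $A_{\tau+1}$ kills a line of $W_k(\tau)$ not contained in $W_{k-1}(\tau)$. By Lemma 2.1, a successful step moves $\lambda'_k$ above $\ell$. Hence
$$\text{at most $d$ successful steps are taken while }\lambda'_d=\ell.\tag{3.2}$$

*Proof of Theorem 1.4.* Assume $\epsilon\le1$ and $n\ge2$. Let $U_0,U_1,\dots$ be independent uniform elements of $\mathrm{GL}_n(\mathbb Z_p)$. By invariance we may replace $A_\tau$ by $U_\tau A_\tau$. After regrouping the product, we may instead use the factors $A_\tau U_{\tau-1}$, which give the same singular numbers. Each kernel then has the form $N=U^{-1}\ker A$, with $U$ uniform and independent of $A$.

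Write $X=X_n$ and $\pi=\Pr(X>0)$, so that $\pi\le\kappa\le C\pi$. Since $\mathrm{GL}_n(\mathbb Z_p)$ acts transitively on $\mathrm{Inj}(G,D)$, every injective $F$ satisfies
$$\Pr(F(G)\subset N\mid A)=\frac{|\mathrm{Inj}(G,\ker A)|}{|\mathrm{Inj}(G,D)|}\le4|G|^{X-n}.$$
For $G=\mathbb Z/p$ this probability equals $(p^X-1)/(p^n-1)$, so $\Pr(L\subset N)=\kappa/(p^n-1)$.

If $W\subset D[p]$ has codimension $\ell$, it follows that $\mathbb E|N\cap W|\le1+\kappa t^\ell$. By Lemma 2.1, $\mathbb E\,p^{\lambda'_1}$ increases by at most $\kappa$ per step, which is (a).

If $X>0$, then $N$ contains a uniformly random nonzero vector of $D[p]$. A step at level $\ell$ is therefore successful with conditional probability at least $\pi t^{\ell+1}$, and (3.2) gives (b).

Finally, for any $W$ of codimension $\ell$, counting lines and using (2.1) and (2.3) gives
$$\sum_{L\subset W}\Pr(L\subsetneq N\cap W\mid A)\le\mathbf 1_{X>0}\min\big(p^{X-\ell},8p^{2(X-\ell)}\big)\le 8\cdot\mathbf 1_{X>0}\,p^{(1+\epsilon)(X-\ell)}.$$
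Thus $\Delta(\tau)\le\kappa t^{n+\ell}+C\kappa t^{(1+\epsilon)\ell}$ when $\lambda'_d(\tau)=\ell$. By (b), the expectation in (c) is $O(t^{\epsilon\ell_n})$. ∎

## 4. A contraction estimate for images

In this section we verify the hypotheses of Proposition 3.1 without invariance. The assumption concerns only the action of one factor on subgroups of order $p$ and $p^2$. Throughout, $K=p^4$ and $1\le\kappa\le p$.

**Definition 4.1.** For a random matrix $A$ and $F\in\mathrm{Inj}(G,D)$, let $\mathrm{err}_A(F)$ be the least $s\ge0$ such that
$$\Pr(AF=F')\le K|G|^{-n}+s\quad\text{for all }F'\in\mathrm{Hom}(G,D)$$
and, if $G=\mathbb Z/p$, also $|\Pr(AF=0)-\kappa p^{-n}|\le s$. The *defect* of a subgroup $W\subset D$ is
$$\Psi_A(W)=\sum_G\ \sum_{F\in\mathrm{Inj}(G,W)}\mathrm{err}_A(F).$$
We call $A$ *$(\kappa,\eta)$-mixing* if $\Psi_A(D)\le\eta$.

The function $\Psi_A$ depends only on the law of $A$, and it increases with $W$. Haar matrices are $(1,0)$-mixing.

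**Lemma 4.2.** *Let $A$ and $A'$ be $(\kappa,\eta)$-mixing. Let $W\subset D$ have codimension $\ell$, and put $\psi=\Psi_A(W)$ and $c_0=1/(2Kp)$.*

(i) *$\Delta_A(W)\le4Kt^{2\ell}+2\psi$.*

(ii) *If $W'\subset W$ has codimension greater than $\ell$, then $A$ kills a line of $W$ not contained in $W'$ with probability at least $c_0t^\ell-\psi$.*

(iii) *$\mathbb E\,\Psi_{A'}(AW)\le2\eta\,(Kt^\ell+\psi)$.*

*Proof.* Part (i) follows from (2.1), (2.3) and the definition of $\psi$.

For (ii), there are at least $p^{n-\ell-1}$ such lines. Choose $m=\lceil p^{n-\ell-1}/K\rceil$ of them. Each chosen line gives an injection of $\mathbb Z/p$ into $W$, each pair gives an injection of $(\mathbb Z/p)^2$, and these injections are distinct. By Bonferroni's inequality, $A$ kills a chosen line with probability at least
$$mp^{-n}-\binom m2Kp^{-2n}-\psi\ \ge\ \tfrac12mp^{-n}-\psi\ \ge\ c_0t^\ell-\psi.$$

For (iii), fix $F'\in\mathrm{Inj}(G,D)$. If $F'(G)\subset AW$, then either $A$ is not injective on $W$, or $F'=AF$ for some $F\in\mathrm{Inj}(G,W)$. In the first case $AF=0$ for some $F\in\mathrm{Inj}(\mathbb Z/p,W)$. By (2.1) and a union bound, each case has probability at most $Kt^\ell+\psi$. Therefore
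$$\mathbb E\,\Psi_{A'}(AW)=\sum_G\sum_{F'\in\mathrm{Inj}(G,D)}\mathrm{err}_{A'}(F')\Pr(F'(G)\subset AW)\le2\eta(Kt^\ell+\psi).\qquad∎$$

We now sum this estimate over the time spent at one level. Write $\psi(\tau)=\Psi_{A_{\tau+1}}(W_d(\tau))$.

**Proposition 4.3.** *There are $\eta_0,C>0$, depending only on $p$, such that the following holds. If $A_1,A_2,\dots$ are independent and $(\kappa,\eta)$-mixing with $\eta\le\eta_0$, then for all $d\ge1$ and $0\le\ell<n$,*
$$\mathbb E\,\#\{\tau:\lambda'_d(\tau)=\ell\}\le Cdp^\ell,\qquad\mathbb E\sum_{\tau:\lambda'_d(\tau)=\ell}\psi(\tau)\le Cd\eta.\tag{4.1}$$
*Moreover $\mathbb E\,p^{\lambda'_1(\tau)}\le1+2K\tau$ for all $\tau$.*

*Proof.* Take $\eta_0=c_0/(8K)<1/4$. Fix $\tau_*<\infty$ and let $I_\tau$ be the indicator of the event $\{\lambda'_d(\tau)=\ell,\ \tau<\tau_*\}$, which lies in $\mathcal F_\tau$. Put
$$a=t^\ell\,\mathbb E\sum_\tau I_\tau,\qquad s=\mathbb E\sum_\tau I_\tau\psi(\tau).$$
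Both are finite. The times with $I_\tau=1$ form an interval, and $\psi\le\eta$ always, so
$$\sum_\tau I_\tau\psi(\tau)\le\eta+\sum_\tau I_\tau\psi(\tau+1).$$
Since $W_d(\tau+1)=A_{\tau+1}W_d(\tau)$, Lemma 4.2(iii) gives $s\le\eta+2\eta(Ka+s)$. Hence
$$s\le2\eta+4K\eta a.\tag{4.2}$$
By (3.2), Lemma 4.2(ii) and (4.2),
$$d\ge c_0a-s\ge\tfrac12c_0a-1.$$
So $a\le4d/c_0$, and then $s\le Cd\eta$ by (4.2). Letting $\tau_*\to\infty$ proves (4.1).

For the last claim, let $\mu_\tau(w)=\mathbb E\,\#\{v\in D[p]:P_\tau v=w\}$ and $m_\tau=\max_{w\ne0}\mu_\tau(w)$. The measure $\mu_\tau$ has total mass $p^n$, so for every $w'\in D[p]$,
$$\sum_{w\ne0}\mu_\tau(w)\Pr(A_{\tau+1}w=w')\le K+\eta m_\tau.$$
For $w'\ne0$ the left side is $\mu_{\tau+1}(w')$. Since $m_0=1$, induction gives $m_\tau\le2K$. For $w'=0$ the left side is $\mu_{\tau+1}(0)-\mu_\tau(0)$, which is therefore at most $2K$. Finally, $\mu_\tau(0)=\mathbb E\,p^{\lambda'_1(\tau)}$. ∎

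**Theorem 4.4.** *For each $n$, let $A_1,A_2,\dots$ be independent and $(\kappa,\eta_n)$-mixing, with $\eta_n\to0$. Then (1.3) holds for every sequence $r_n$ satisfying (1.2).*

*Proof.* Proposition 4.3 gives (a) and (b) of Proposition 3.1. By Lemma 4.2(i) and (4.1), the expectation in (c) is $O(d\,t^{\ell_n}+d\,\eta_n)$. ∎

## 5. Bulk and edge limits for balanced matrices

Theorem 1.1 follows from Theorem 4.4 and the next proposition, whose proof occupies this section.

**Proposition 5.1.** *For each $\epsilon>0$ there are $c,n_0>0$, depending only on $p$ and $\epsilon$, with the following property. If $n\ge n_0$ and $\alpha\ge(1+\epsilon)\frac{\log n}n$, then every $\alpha$-balanced $n\times n$ matrix is $(\kappa,e^{-c\alpha n})$-mixing, with $\kappa$ as in Theorem 1.1.*

View $\mathbb Q_p/\mathbb Z_p$ as a subgroup of $\mathbb R/\mathbb Z$. Write $\chi(x)=e^{2\pi\mathrm ix}$, and let $\|x\|$ be the distance from $x$ to $0$. For an $\alpha$-balanced $\xi$ with $\alpha\le1/2$, put
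$$\varphi_\xi(x)=\mathbb E\chi(\xi x),\qquad u_\xi(x)=\tfrac12\big(1-|\varphi_\xi(x)|^2\big),$$
so that $|\varphi_\xi|\le e^{-u_\xi}$.

Let $\xi'$ be an independent copy of $\xi$. The difference $\xi-\xi'$ is a unit with probability at least $2\alpha(1-\alpha)\ge\alpha$. Let $\omega$ be this difference conditioned to be a unit. Since $1-\cos2\pi x\ge8\|x\|^2$,
$$u_\xi(x)\ge4\alpha\,\mathbb E\|\omega x\|^2,\qquad\text{and so}\qquad u_\xi(x)\ge4\alpha p^{-2k}\ \text{ if $x$ has order }p^k>1.\tag{5.1}$$
The average of $|\varphi_\xi|^2$ over $p^{-k}\mathbb Z/\mathbb Z$ is $\Pr(\xi\equiv\xi'\bmod p^k)$. Therefore
$$\text{the average of $u_\xi$ over any nonzero finite subgroup is at least }\alpha(1-\alpha).\tag{5.2}$$
For a matrix $A=(a_{ij})$ we abbreviate $\varphi_{ij}=\varphi_{a_{ij}}$ and $u_{ij}=u_{a_{ij}}$.

*Proof of Proposition 5.1.* We may assume $\epsilon\le1$. We may also assume $\alpha\le\alpha_0$ for a small constant $\alpha_0(p,\epsilon)$, because replacing $\alpha$ by $\min(\alpha,\alpha_0)$ only changes $c$ and $n_0$.

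Fix $G$ and let $\hat G=\mathrm{Hom}(G,\mathbb Q_p/\mathbb Z_p)$. A map $F:G\to D$ is a tuple $(g_1,\dots,g_n)\in\hat G^n$, and it is injective exactly when the $g_j$ generate $\hat G$. For $F'=(g'_i)$, Fourier inversion gives
$$\Pr(AF=F')=|G|^{-n}\sum_{x\in G^n}\chi\Big(-\sum_ig'_i(x_i)\Big)\Phi(z),\qquad\Phi(z)=\mathbb E\,\chi\Big(\sum_{i,j}a_{ij}\,g_j(x_i)\Big),\tag{5.3}$$
where $z_i=(x_i,g_i)\in\Gamma:=G\times\hat G$.

On $\Gamma$ define $\langle(x,g),(x',g')\rangle=g'(x)$ and $B(w,w')=\langle w,w'\rangle\pm\langle w',w\rangle$, with the minus sign only in the alternating class. The pairing $B$ is nondegenerate. The expectation $\Phi(z)$ factors over the independent entries. A pair $i<j$ contributes $\varphi_{ij}(\langle z_i,z_j\rangle)\varphi_{ji}(\langle z_j,z_i\rangle)$ in the non-symmetric class, and $\varphi_{ij}(B(z_i,z_j))$ in the other two.

By *the form* we mean $\langle\cdot,\cdot\rangle$ in the non-symmetric class and $B$ otherwise. A subgroup $\Lambda\subset\Gamma$ is *null* if the form vanishes on $\Lambda\times\Lambda$. In every class $B$ vanishes on a null subgroup. Hence $|\Lambda|\le|G|$, and in the case of equality $\Lambda$ is its own $B$-annihilator. Call $z\in\Gamma^n$ *principal* if all $z_i$ lie in one null subgroup of order $|G|$. We claim that
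$$|G|^{-n}\sum_{z\text{ not principal}}|\Phi(z)|\le e^{-c\alpha n}.\tag{5.4}$$

We first deduce the proposition from (5.4). Let $F$ be injective and $z$ principal. The corresponding null subgroup projects onto $\hat G$, so it is the graph of a homomorphism $\hat G\to G$, which determines $x$. Thus (5.3) has at most $|\mathrm{Hom}(\hat G,G)|\le p^4=K$ principal terms.

For $G=\mathbb Z/p$, identify $G$ and $\hat G$ with $\mathbb F_p$. The principal terms are those $x=\theta g$, $\theta\in\mathbb F_p$, for which the graph is null.

- In the non-symmetric class, and in the symmetric class with $p$ odd, only $\theta=0$ occurs, and $\Phi=1$.
- In the alternating class all $p$ values of $\theta$ occur, and $\Phi=1$ for each.
- In the symmetric class with $p=2$ there is, besides $\theta=0$, the term $\theta=1$ with $\Phi=\prod_i\varphi_{ii}(g_i/2)$. By (5.1), its contribution summed over all $F$ is at most $((1+e^{-\alpha})/2)^n\le e^{-\alpha n/4}$.

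So $\sum_F\mathrm{err}_A(F)$ is at most the left side of (5.4) plus $e^{-\alpha n/4}$, which suffices.

It remains to prove (5.4). Choose $\rho\in(0,1)$, then $\alpha_0\le\rho/2$ and $\delta>0$, so small that
$$(1-p^2\rho)(1-\alpha_0)(1-p^4\delta)\ge\beta:=\frac{1+\epsilon/2}{1+\epsilon},\qquad\sum_{a\le p^4\delta n}\binom nap^{4a}\le e^{\rho n/8}.$$
Given $z$, call an element of $\Gamma$ *popular* if at least $\delta n$ of the $z_i$ equal it. Suppose the form is nonzero on two popular elements, possibly equal. By (5.1), at least $\delta n(\delta n-1)/2$ factors of $\Phi(z)$ have modulus at most $e^{-4\alpha p^{-4}}$. Since $\alpha n\ge\log n$, all such $z$ together contribute at most $e^{-n}$ for large $n$.

Otherwise the popular elements generate a null subgroup $\Lambda$, and $J=\{j:z_j\notin\Lambda\}$ has size $a\le p^4\delta n$. There are boundedly many $\Lambda$, and at most $\binom nap^{4a}$ choices of $J$ and $(z_j)_{j\in J}$. Each $\Lambda$ with $|\Lambda|<|G|$ therefore contributes at most $e^{\rho n/8}p^{-n}$.

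Now let $|\Lambda|=|G|$. Then $a\ge1$, because $z$ is not principal. Fix $J$ and $(z_j)_{j\in J}$. The contribution of these $z$ is at most the mean of $|\Phi(z)|$ over independent uniform $z_i\in\Lambda$, $i\notin J$. Put $a_0=\lfloor\rho/\alpha\rfloor$, and choose $J'\subset J$ of size $a'=\min(a,a_0)$.

For $j\in J'$, the map $B(\cdot,z_j)$ is nonzero on $\Lambda$. So for each $i\notin J$, the pair $\{i,j\}$ contributes a factor whose argument is a nonzero homomorphism of $z_i\in\Lambda$. By (5.2), the modulus of this factor is at most $e^{-v_{ij}(z_i)}$, where $v_{ij}\ge0$ has mean at least $\alpha(1-\alpha)$. Scale $v_{ij}$ down so that its mean is exactly $\alpha(1-\alpha)$. Since $|\Lambda|\le p^2$, we then have $v_{ij}\le p^2\alpha$. Hence $v_i=\sum_{j\in J'}v_{ij}\le p^2\rho$, and
$$\mathbb Ee^{-v_i}\le1-(1-p^2\rho)\mathbb Ev_i\le\exp\big(-(1-p^2\rho)(1-\alpha)\alpha a'\big).$$
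Multiplying over $i\notin J$ gives $\mathbb E|\Phi(z)|\le e^{-\beta\alpha a'n}$. So $\Lambda$ contributes at most
$$\sum_{a\ge1}\big(p^4ne^{-\beta\alpha n}\big)^a+e^{\rho n/8}e^{-\beta\rho n/2}.$$
Since $n\le e^{\alpha n/(1+\epsilon)}$, we have $ne^{-\beta\alpha n}\le e^{-\epsilon\alpha n/4}$. Since $\beta>1/2$, the last term is at most $e^{-\rho n/8}$. This proves (5.4), and with it Theorem 1.1. ∎

## 6. Comparison with Haar products at all times

This section proves Theorem 1.2. At low codimension, steps in which several coordinates move are not negligible, and we must compare their laws as well. We do so through the next proposition, whose proof is deferred to the end of the section. For a fixed modulus and a fixed iid entry law it is contained in [L1]. An exponential rate for individual cokernel probabilities over $\mathbb Z_p$ is stated in [Ma].

Constants in this section depend only on $p$, and $H$ denotes a Haar matrix. Note that if $n\ge2$ and $C\frac{\log n}n\le\alpha<1$, then taking $C$ large forces both $n$ and $\alpha n$ to be large.

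**Proposition 6.1.** *There are $c,C>0$ such that for $n\ge2$ and $\alpha\ge C\frac{\log n}{n}$, every non-symmetric $\alpha$-balanced $n\times n$ matrix $A$ satisfies $d_{TV}(\ker A,\ker H)\le e^{-c\alpha n}$.*

**Corollary 6.2.** *After adjusting $c$ and $C$, every subgroup $W\subset D$ of codimension $\ell$ satisfies*
$$d_{TV}(\ker A\cap W,\ \ker H\cap W)\le e^{-c\alpha n}t^\ell+2\Psi_A(W).$$

*Proof.* By (2.2) and Lemma 4.2(i) with $\kappa=1$, the distance is at most $\Delta_A(W)+\Delta_H(W)\le8Kt^{2\ell}+2\Psi_A(W)$. By Proposition 6.1 it is also at most $e^{-c\alpha n}$. Now use $\min(8Kt^{2\ell},e^{-c\alpha n})\le\sqrt{8K}\,e^{-c\alpha n/2}t^\ell$. ∎

*Proof of Theorem 1.2.* The chain $W_1(\tau)\subset\dots\subset W_d(\tau)$ is determined by $y(\tau)$ up to the action of $\mathrm{GL}_n(\mathbb Z_p)$. The law of $\ker H$ is invariant under this action. So for Haar factors, $y(\tau)$ is a Markov chain with some kernel $Q$.

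For the factors $A_\tau$, Lemma 2.1 and Corollary 6.2 show that the conditional law of $y(\tau+1)$ is within
$$e^{-c\alpha n}t^{\lambda'_d(\tau)}+2\psi(\tau)$$
of $Q(y(\tau),\cdot)$. The two laws are equal if $\lambda'_d(\tau)=n$. By Proposition 5.1 the factors are $(1,e^{-c\alpha n})$-mixing. Apply Lemma 2.2 with $\sigma=\infty$, and use (4.1) at each level $\ell<n$. The distance between the two trajectories is then at most $C'nd\,e^{-c\alpha n}$, with $C'$ depending only on $p$. For $C$ large this is at most $d\,e^{-c\alpha n/2}$. Since $y(\tau)$ determines $(\min(\lambda_i(\tau),d))_i$, the theorem follows. ∎

*Proof of Proposition 6.1.* We may assume $\alpha\le1/2$, so that Haar entries are also $\alpha$-balanced. Put $\rho=1/(96p^2)$ and choose $k_0\ge2$ with $p^{-k_0}\le\rho$. Choose $\gamma\in(0,\rho^2]$ so small that at most $p^{n/2}$ vectors of $\mathbb F_p^n$ have fewer than $\gamma p^{2k_0}n$ nonzero coordinates. Take $C$ so large that $e^{\gamma\alpha n/4}\ge\max(n,p)$. Let $m$ be the largest integer with $p^m\le e^{\gamma\alpha n/4}$.

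If a kernel has no element of order $p^m$, it equals its intersection with $D[p^m]$. A union bound over cyclic subgroups shows that $\ker H$ has such an element with probability at most $2p^{-m}$. So it suffices to compare kernels on $D[p^m]$.

We replace the rows of $A$ by Haar rows one at a time. Every intermediate matrix is $\alpha$-balanced, and a factor $n$ can be absorbed by increasing $C$. It is thus enough to bound the effect of replacing one row $a$ of an arbitrary $\alpha$-balanced matrix $A$.

Let $N'\subset D[p^m]$ be the common kernel of the other rows. Then $\ker A\cap D[p^m]$ is the kernel of the character $x\mapsto\chi(a\cdot x)$ of $N'$. For a Haar row this character is uniform. By Fourier inversion, given $N'$ the replacement changes the law by at most
$$\sum_{x\in N'\setminus0}|\mathbb E\chi(a\cdot x)|.\tag{6.1}$$

Put $U_i(x)=\sum_ju_{ij}(x_j)$. Call $x\ne0$ *structured* if $U_i(x)<\gamma\alpha n$ for some $i$, and *generic* if no nonzero multiple of $x$ is structured. If $x$ is generic of order $p^k\le p^m$, Fourier inversion shows that each row kills $x$ with probability at most $p^{-k}+e^{-\gamma\alpha n}$. By the choice of $m$,
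$$\Pr(x\in N')\le2p^{-k(n-1)}.\tag{6.2}$$
The expected number of generic elements of $N'$ is therefore at most $\sum_{k\le m}2p^k\le4p^m$. If $N'$ has no structured element, then all its nonzero elements are generic, and each term of (6.1) is at most $e^{-\gamma\alpha n}$. So one replacement costs at most
$$4p^me^{-\gamma\alpha n}+\Pr(N'\text{ contains a structured element}).\tag{6.3}$$
To bound the last probability, let $x\in N'$ be a structured element of least order $p^k$. There are two cases.

*Case $k<k_0$.* The vector $v=p^{k-1}x$ is a nonzero element of $N'[p]$. Its nonzero coordinates are those where $x_j$ has order $p^k$, and by (5.1) there are fewer than $\gamma p^{2k_0}n$ of them. Let $A^\circ$ be $A$ with the row $a$ replaced by a Haar row. Every nonzero $v\in D[p]$ satisfies
$$\Pr(v\in N')=p\Pr(A^\circ v=0)\le p\big(p^{-n}+\mathrm{err}_{A^\circ}(v)\big).$$
By Proposition 5.1, this case has probability at most $p(p^{-n/2}+e^{-c\alpha n})$.

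*Case $k\ge k_0$.* By minimality, $px$ is generic. We count the structured elements of $D[p^k]$. Let $w$ be uniform in $p^{-k}\mathbb Z/\mathbb Z$. For each fixed unit $\omega$,
$$\Pr_w(\|\omega w\|<\rho)\le2\rho+p^{-k}\le3\rho.$$
By (5.1), $u_\xi(w)<2\alpha\rho^2$ implies $\Pr_\omega(\|\omega w\|<\rho)>1/2$. Markov's inequality then gives $\Pr_w(u_\xi(w)<2\alpha\rho^2)\le6\rho$.

If $U_i(x)<\gamma\alpha n\le\rho^2\alpha n$, then $u_{ij}(x_j)<2\alpha\rho^2$ for at least $n/2$ indices $j$. The number of structured elements of $D[p^k]$ is thus at most
$$n\,2^n(6\rho)^{n/2}p^{kn}=n\,2^{-n}p^{(k-1)n}.$$
Apply (6.2) to $px$, which has order $p^{k-1}$, and sum over $x$ and $k\le m$. This case has probability at most $\sum_{k\le m}2n\,2^{-n}p^{k-1}\le2np^m2^{-n}$.

Since $np^m\le e^{n/4}$, every term of (6.3) is at most $e^{-c\alpha n}$ for a suitable $c$. ∎

## 7. Lyapunov exponents

Finally we prove Theorem 1.3. We apply the same estimates to divisible subgroups, whose codimension does not change under nonsingular factors. We first need a tail bound. Put $\rho_k=\min(1,Mk^{-1-\epsilon})$, enlarging $M$ so that Haar entries also satisfy (1.4).

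**Lemma 7.1.** *Let $A$ have independent entries satisfying (1.4), and let $W\subset D$ be divisible of codimension $\ell<n$. Then $J_A(W):=\log_p|\ker A\cap W|$ is a sum of $n-\ell$ nonnegative integer random variables $J_j$ with*
$$\Pr(J_j\ge k)\le\rho_k^{\ell+1}.\tag{7.1}$$
*For a Haar matrix,*
$$\mathbb EJ_H(W)=m_\ell:=\sum_{i=\ell+1}^n\frac1{p^i-1}.\tag{7.2}$$

*Proof.* Let $r=n-\ell$. Write $W=V(\mathbb Q_p/\mathbb Z_p)^r$, where $V$ is an $n\times r$ matrix over $\mathbb Z_p$ in which some $r$ rows form the identity. Condition on the $\ell$ columns of $A$ indexed by the other rows. The entries of $AV$ are then independent translates of entries of $A$, so they satisfy (1.4).

Expose the columns of $AV$ in order. Suppose the first $j-1$ are linearly independent. The quotient of $\mathbb Z_p^n$ by the saturation of their span is free of rank $n-j+1$. Let $J_j$ be the valuation of the $j$th column in this quotient.

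The quotient map is an isomorphism on some set of $n-j+1$ coordinates. Given the other coordinates, $J_j\ge k$ prescribes each of these modulo $p^k$. Hence $\Pr(J_j\ge k)\le\rho_k^{n-j+1}\le\rho_k^{\ell+1}$. In particular $J_j$ is almost surely finite, and the exposure continues.

Row operations make $AV$ upper triangular with diagonal valuations $J_1,\dots,J_r$, so $J_A(W)=\sum_jJ_j$. In the Haar case $\Pr(J_j\ge k)=p^{-k(n-j+1)}$, which gives (7.2). ∎

*Proof of Theorem 1.3.* Lemma 7.1 with $W=D$ shows that $\operatorname{val}\det A_1$ is integrable. Fix $0\le\ell<n$ and put $r=n-\ell$. The sum $\sum_{i>\ell}\lambda_i(\tau)$ is the least valuation of an $r\times r$ minor of $P_\tau$. This quantity is superadditive under products and lies between $0$ and $\operatorname{val}\det P_\tau$. By Kingman's subadditive ergodic theorem, it converges almost surely to a finite constant after division by $\tau$. So the $\gamma_i$ exist.

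For an $r$-element set $I\subset\{1,\dots,n\}$, let $D_I\subset D$ be the corresponding coordinate subgroup. The least valuation of an $r\times r$ minor in the columns $I$ is $f_I(\tau)=\log_p|\ker P_\tau\cap D_I|$. Therefore
$$\sum_{i>\ell}\lambda_i(\tau)=\min_If_I(\tau),\qquad f_I(\tau)=\sum_{s<\tau}J(s),\tag{7.3}$$
where $J(s)=J_{A_{s+1}}(W(s))$ and $W(s)=P_sD_I$. Almost surely each $W(s)$ is divisible of codimension $\ell$. In this proof we write $\psi(s)=\Psi_{A_1}(W(s))$.

For large $n$, Proposition 5.1 and Corollary 6.2 both hold with error $\eta=e^{-c_1n}$, where $c_1=c_1(p,\alpha)>0$. Let $\bar\psi=\limsup_\tau\tau^{-1}\sum_{s<\tau}\psi(s)$. Lemma 4.2(iii) and the strong law for bounded martingale differences give $\bar\psi\le2\eta(Kt^\ell+\bar\psi)$ almost surely. Hence
$$\bar\psi\le4K\eta t^\ell.\tag{7.4}$$

Put $k_1=\lceil e^{c_1n/2}\rceil$. For large $n$ we have $\rho_{k_1}\le t$. By (7.1), for every divisible $W$ of codimension $\ell$,
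$$\mathbb E\big(J_{A_1}(W)-nk_1\big)_+\le n\sum_{k>k_1}\rho_k^{\ell+1}\le\frac{nM}{\epsilon}k_1^{-\epsilon}t^\ell,$$
and the same holds for $H$. Comparing the variables truncated at $nk_1$ by Corollary 6.2 gives
$$\big|\mathbb E[J(s)\mid\mathcal F_s]-m_\ell\big|\le nk_1\big(\eta t^\ell+2\psi(s)\big)+\frac{2nM}\epsilon k_1^{-\epsilon}t^\ell.$$
By (7.4), the upper limit of the time averages of the right side is at most $e^{-c_2n}t^\ell$ for large $n$, with $c_2>0$ independent of $\ell$.

The martingale differences $J(s)-\mathbb E[J(s)\mid\mathcal F_s]$ are uniformly integrable, because $0\le J(s)\le\operatorname{val}\det A_{s+1}$. Their averages therefore tend to $0$ in $L^1$, and almost surely along a subsequence common to all $I$. Along this subsequence, every limit point of every $f_I(\tau)/\tau$ is within $e^{-c_2n}t^\ell$ of $m_\ell$. By (7.3),
$$\Big|\sum_{i>\ell}\gamma_i-\sum_{i>\ell}\frac1{p^i-1}\Big|\le e^{-c_2n}t^\ell.$$
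This also holds trivially for $\ell=n$. Subtracting the cases $\ell=i-1$ and $\ell=i$ yields
$$|(p^i-1)\gamma_i-1|\le(p+1)e^{-c_2n},$$
which proves the theorem. ∎
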